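\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dlog}{d\log}
\newcommand{\sO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\bar{\mathbb F}_p}

\begin{document}

\title{Torsion orders and differential forms modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatzistamatiou and Levine found prime powers dividing the torsion order of a very general Fano complete intersection by computing Hodge--Witt cohomology on a resolution of an inseparable cover. We give a short proof of their theorem, valid in a wider range of degrees. We write down a complete intersection over a $p$-adic field on which the holomorphic form of an anticanonical divisor extends modulo $p^m$. The residue theorem on curves turns this form into a lower bound for the torsion order.
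\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective variety over a field $k$. A \emph{decomposition of the diagonal of order $N$ and level $i$} is a rational equivalence between $N\Delta_X$ and a cycle supported on $Z\times X\cup X\times D$, where $Z,D\subset X$ are closed, $\dim Z\le i$ and $D\neq X$. The orders that occur are the multiples of a single number $\Tor^{(i)}_k(X)$, which is $\infty$ if there are none. It divides the \emph{torsion order} $\Tor_k(X)=\Tor^{(0)}_k(X)$. We drop the subscript when these numbers are computed over $\bar k$.

Koll\'ar \cite{Ko} found differential forms on degenerations of Fano hypersurfaces to characteristic $p$. Totaro \cite{To} combined them with the specialization method of Voisin \cite{Vo} and Colliot-Th\'el\`ene and Pirutka \cite{CTP} to rule out decompositions of order one. Chatzistamatiou and Levine \cite{CL} went from primes to prime powers. We prove the following form of their main theorem.

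\begin{introthm}[Theorem~\ref{thm:main}]
Let $k$ be a field of characteristic zero, and let $X\subset\PP^{n+r}_k$ be a very general complete intersection of multi-degree $d_1,\dots,d_r$, dimension $n\ge3$ and Fano index $a:=n+r+1-\sum_jd_j\ge1$. Let $q=p^m$ be a prime power with $d_i\ge qa$ for some $i$. If $n=3$, assume that $p$ is odd. Then $q$ divides $\Tor^{(n-2)}(X)$, and hence $\Tor(X)$.
\end{introthm}

In \cite[Theorem~7.2]{CL} the same conclusion is reached when $p$ is odd or $n$ is even, and
\[
d_i\ge qb,\qquad\text{where } b=\Big\lceil\frac{a+d_i}{q+1}\Big\rceil .
\]
This condition gives $b\ge a+d_i-qb\ge a$, so their theorem is a special case of the one above. Write $d!^*$ for the least common multiple of $1,\dots,d$. In index one we also obtain $d_i!^*\mid\Tor^{(n-2)}(X)$ for $n\ge4$, and $3\mid\Tor^{(1)}(X)$ for a very general quartic threefold. We do not recover the variants in \cite{CL} for ground fields of characteristic $p$, or the case $(n,p)=(3,2)$ of \cite[Theorem~6.1]{CL}.

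Using unramified cohomology, Schreieder \cite{Sch} for hypersurfaces, and Lange and Zhang \cite{LZ} for complete intersections, have shown that $q\mid\Tor(X)$ when $d_i\ge q+\log_2(a+q)$. This is far stronger when the index is large. It does not imply the theorem of \cite{CL}, which concerns level $n-2$ and includes, for instance, the case $a=1$, $q=d_i$.

Koll\'ar's form on a cover $y^p=f$ comes from the vector field $\partial/\partial y$. Our starting point is that this vector field is tangent to $hy^q=f$ modulo $q$, and not only modulo $p$. We therefore stay in characteristic zero, on a smooth variety, and work with local forms that agree modulo $q$. The proof in \cite{CL} uses the de Rham--Witt complex with its duality and cycle action, the ordinarity of general complete intersections, an explicit resolution of singularities, and the specialization of cycles. None of these is needed here. Apart from basic facts on Chow groups and Bertini's theorem, we use only the residue theorem on curves and the norm map of Milnor $K$-theory.

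Several ingredients come from earlier work. Our equation is a variant of Mori's family \cite{Mo}. The form, and the dimension count for critical points, are modelled on \cite{Ko}, and testing the diagonal on the form follows \cite{To,CL}. Taking traces of forms along zero-cycles goes back to Mumford \cite{Mu}, and recovering forms from symbols $\{1+wb,a_1,\dots,a_j\}$ to Bloch \cite{Bl}. The seminorm on forms is Temkin's K\"ahler seminorm \cite{Te}. Birationally invariant lattices in the cohomology of the structure sheaf over non-archimedean fields are constructed in \cite{MRS}; we do not use that theory.

Section~\ref{sec:trace} contains an estimate for traces. In section~\ref{sec:forms} we define forms modulo $\epsilon$ and show that they obstruct decompositions of the diagonal. The example is constructed in section~\ref{sec:example}, and the theorem is deduced in section~\ref{sec:main}. The paper \cite{CL} also has an elementary result on generic complete intersections over function fields. For completeness we prove it in section~\ref{sec:generic}, which is independent of the rest.

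\section{Traces of logarithmic forms}\label{sec:trace}

In this section and the next, $K$ is a field of characteristic zero with a discrete non-archimedean absolute value and infinite residue field. A \emph{valued field} is an extension $E$ of $K$ with a discrete absolute value extending that of $K$. Its valuation ring is $\sO_E$. Differentials and derivations are taken over $K$ unless otherwise indicated.

For $\xi\in\Omega^j_E$, let $\|\xi\|$ be the infimum of $\max_\nu|b_\nu|$ over all expressions
\[
\xi=\sum_\nu b_\nu\,\dlog a_{\nu1}\wedge\dots\wedge\dlog a_{\nu j}.
\]
This is a non-archimedean seminorm, and
\[
\|db\|\le|b|,\qquad \|\xi\wedge\xi'\|\le\|\xi\|\,\|\xi'\|.
\]
Since the absolute value is discrete, $\|\xi\|\le1$ means that the $b_\nu$ can be taken in $\sO_E$.

A derivation $\partial_1$ of a valued field $F$ is \emph{contracting} if $|\partial_1b|\le|b|$ for all $b\in F$. For a tuple $\partial=(\partial_1,\dots,\partial_j)$ of contracting derivations and $\xi\in\Omega^j_F$, we have $|\xi(\partial)|\le\|\xi\|$. A rational function field $F(w)$ always carries the Gauss absolute value, which on a polynomial is the largest absolute value of a coefficient. If the $\partial_i$ act on coefficients, then $(\partial/\partial w,\partial)$ is a tuple of contracting derivations of $F(w)$. Derivations extend uniquely to algebraic extensions. They need not remain contracting there, but the following holds.

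\begin{lemma}\label{lem:trace}
Let $\partial=(\partial_1,\dots,\partial_j)$ be contracting derivations of a valued field $F$, let $E/F$ be a finite extension, and let $\xi\in\Omega^j_E$. If $\|\xi\|\le1$ for every extension of the absolute value to $E$, then $|\Tr_{E/F}\xi(\partial)|\le1$.
\end{lemma}

\begin{proof}
We use the norm map of Bass and Tate \cite[Chapter~I, \S5]{BT}, \cite[\S7.3]{GS}: for a finite separable extension $E'/F'$ and $\alpha\in K^M_*(E')$, there is a class $\Nm\alpha\in K^M_*(F')$ whose image in $K^M_*(\bar F')$ is $\sum_\sigma\sigma_*\alpha$, summed over the $F'$-embeddings $\sigma:E'\to\bar F'$. In particular $\Tr(\dlog\alpha)=\dlog\Nm\alpha$.

Let $B$ be the integral closure of $\sO_F$ in $E$. Its localizations at maximal ideals are the valuation rings of the extended absolute values. So $\xi$ lies locally, hence globally, in the $B$-module generated by the forms $\theta=\dlog a_1\wedge\dots\wedge\dlog a_j$. We may thus assume that $\xi=b\theta$ with $b\in B$.

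Put $\alpha=\{1+wb,a_1,\dots,a_j\}\in K^M_{j+1}(E(w))$. Then
\[
R:=\Tr_{E(w)/F(w)}\frac{\xi(\partial)}{1+wb}=(\dlog\Nm\alpha)(\partial/\partial w,\partial).
\]
The right side evaluates a sum of logarithmic forms of $F(w)$ on contracting derivations, so $|R|\le1$. The norm $P$ of $1+wb$ lies in $1+w\sO_F[w]$. Hence $PR$ is a polynomial with $|PR|\le1$, and its constant term is $\Tr_{E/F}\xi(\partial)$.
\end{proof}

\section{Forms modulo $\epsilon$ and decompositions of the diagonal}\label{sec:forms}

Let $X$ be a smooth projective variety over $K$, let $M$ be an ample line bundle on $X$, and let $\epsilon\in K^\times$.

\begin{definition}\label{def:form}
A \emph{$j$-form modulo $\epsilon$} on $X$ is a finite family of pairs $s_I\in H^0(X,M)$, $\eta_I\in H^0(X,\Omega^j_X\otimes M)$ with the following property. For every valued field $E$ and every $x\in X(E)$, the number $\rho(x):=\max_I|s_I(x)|$ is positive and
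\begin{equation}\label{eq:form}
\|x^*(s_I\eta_J-s_J\eta_I)\|\le|\epsilon|\,\rho(x)^2\qquad\text{for all }I,J.
\end{equation}
Both sides are computed in one trivialization of $x^*M$, whose choice is irrelevant.
\end{definition}

For a vector $c=(c_I)$ with entries in $\sO_K$, put $s_c=\sum c_Is_I$ and $\omega_c=\sum c_I\eta_I/s_c$. The form $\omega_c$ is regular where $s_c\ne0$. Call $c$ \emph{good at $x$} if $|s_c(x)|=\rho(x)$. By bilinearity, \eqref{eq:form} gives
\begin{equation}\label{eq:agree}
\|x^*(\omega_c-\omega_{c'})\|\le|\epsilon|\qquad\text{if $c$ and $c'$ are both good at $x$.}
\end{equation}

\begin{proposition}\label{prop:obstruction}
Suppose that $X$ carries a $j$-form modulo $\epsilon$ and has a decomposition of the diagonal of order $N$ and level $j-1$. Let $L$ be a valued field with contracting derivations $\partial=(\partial_1,\dots,\partial_j)$, let $x\in X(L)$, and let $c_0$ be good at $x$. Then
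\[
|N|\cdot|(x^*\omega_{c_0})(\partial)|\le|\epsilon|.
\]
\end{proposition}

\begin{proof}
Let $Z$ and $D$ be as in the definition of a decomposition. Move $[x]$ off $D_L$ by a rational equivalence and let the decomposition act on it as a correspondence. This gives an equality of zero-cycles on $X_L$,
\[
N[x]=z+\sum_\nu(i_\nu)_*\Div\phi_\nu .
\]
Here $z$ is supported on $Z_L$, each $i_\nu:C_\nu\to X_L$ is the normalization of an integral curve, and $\phi_\nu\in L(C_\nu)^\times$. Choose vectors $c,c'$ such that:
\begin{enumerate}
\item[(a)] both are good at $x$, at the points of $z$, and at the zeros and poles of the $\phi_\nu$, for every extension of the absolute value of $L$ to the residue fields of these points;
\item[(b)] at every point of $C_\nu$ with values in a valued extension of $L$, at least one of them is good.
\end{enumerate}
To see that this is possible, map $X$ to a projective space by the $s_I$ and view the reductions of $c,c'$ as hyperplanes. Condition (a) asks that they avoid finitely many points. Condition (b) holds if their intersection avoids the special fiber of the closure over $\sO_L$ of the image of $C_\nu$, and this fiber has dimension at most one. These are non-empty open conditions, and the residue field of $K$ is infinite.

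For a closed point $P$ of $X_L$ or $C_\nu$ with $s_c(P)\neq0$, put
\[
\tau(P)=\Tr_{L(P)/L}\big((P^*\omega_c)(\partial)\big)\in L,
\]
and extend $\tau$ linearly to zero-cycles. It commutes with $(i_\nu)_*$, and $\tau(z)=0$ because $\dim Z<j$. By \eqref{eq:agree} we have $|\tau(x)-(x^*\omega_{c_0})(\partial)|\le|\epsilon|$. It therefore suffices to prove that $|\tau(\Div\phi)|\le|\epsilon|$ for each $(C,\phi)=(C_\nu,\phi_\nu)$.

By (b), $s_c$ and $s_{c'}$ have no common zero on $C$. Since $M$ is ample, $u=s_c/s_{c'}$ is a finite morphism $C\to\PP^1_L$. Put $E=L(C)$, and for $\xi\in\Omega^{j+1}_E$ set
\[
[\xi]=\xi(\partial/\partial u,\partial)\,du\in\Omega^1_{E/L}.
\]
This map is $E$-linear, kills $\Omega^{j+1}_L$, and sends $db\wedge\theta$ to $\theta(\partial)\,db$ for $b\in E$, $\theta\in\Omega^j_L$. At a closed point $P$ with local parameter $\pi$, the module $\Omega^1_{C/K}$ is generated by $d\pi$ and $\Omega^1_L$. Hence, if $\omega$ is a $j$-form regular at $P$, then $[\dlog\phi\wedge\omega]$ is regular at $P$ when $\ord_P\phi=0$, and in general
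\[
\Res_P[\dlog\phi\wedge\omega]=\ord_P(\phi)\,\Tr_{L(P)/L}\big((P^*\omega)(\partial)\big).
\]

Now take
\[
\xi=\dlog\phi\wedge(\omega_c-\omega_{c'}),\qquad R=\Tr_{E/L(u)}\xi(\partial/\partial u,\partial).
\]
The poles of $[\dlog\phi\wedge\omega_c]$ lie on $\Div\phi$ and on $u^{-1}(0)$. These sets are disjoint by (a), and $[\dlog\phi\wedge\omega_{c'}]$ is regular on the second. The residue theorem and the compatibility of residues with traces \cite{Ta} give
\[
\tau(\Div\phi)=-\sum_{u(P)=0}\Res_P[\xi]=-\Res_{u=0}R\,du.
\]

For every extension to $E$ of the Gauss absolute value of $L(u)$ we have $|u|=1$. So by (b) both $c$ and $c'$ are good at the corresponding point of $X(E)$, and $\|\xi\|\le|\epsilon|$ by \eqref{eq:agree}. Lemma~\ref{lem:trace}, applied to $\xi/\epsilon$, yields $|R|\le|\epsilon|$.

The poles of $R\,du$ other than $0$ and $\infty$ are images of zeros or poles of $\phi$, where $|u|=1$ by (a). Thus $R=A/(u^lB)$ with $A\in L[u]$, with $B\in\sO_L[u]$ monic, and with $|B(0)|=1$. As $|A|=|R|\le|\epsilon|$ and $B$ is invertible in $\sO_L[[u]]$, all Laurent coefficients of $R$ at $0$ lie in $\epsilon\sO_L$. In particular the residue does.
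\end{proof}

\section{A complete intersection with a form modulo $q$}\label{sec:example}

Let $n$, $d_1,\dots,d_r$, $a$ and $q=p^m$ be as in the theorem of the introduction, numbered so that $d_1\ge qa$. We write $\nabla$ for the gradient in the homogeneous coordinates $x_0,\dots,x_{n+r}$.

\begin{lemma}\label{lem:general}
There are homogeneous polynomials $f,g,h,f_2,\dots,f_r$ over $\Fp$, of degrees $d_1,a,d_1-qa,d_2,\dots,d_r$, with the following properties.
\begin{enumerate}
\item At each point of $V=\{f_2=\dots=f_r=0\}\subset\PP^{n+r}$, the gradients of $f_2,\dots,f_r$ and of those among $f,g,h$ that vanish there are linearly independent.
\item In each chart $x_l=1$, the function $f/h$ on the smooth $n$-fold $V\cap\{g=0,\ h\ne0\}$ has Hessian of rank at least $\min(n,4)$ at every critical point.
\end{enumerate}
\end{lemma}

\begin{proof}
General polynomials satisfy (1) by Bertini's theorem. Fix all of them except $f$. Since $d_1\ge2$, the $2$-jet of $f/h$ at a given point of the $n$-fold is arbitrary as $f$ varies. Vanishing of the linear part is $n$ conditions. Having Hessian of rank less than $\min(n,4)$ is a further proper closed condition: consider $z_1z_2+z_3z_4$ if $n\ge4$, and $z_1^2+z_2^2+z_3^2$ if $n=3$, where $p$ is odd. So the $f$ that violate (2) at a given point have codimension greater than $n$, and a general $f$ violates it nowhere.
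\end{proof}

Let $K_0$ be the fraction field of the Witt ring of $\Fp$. Its residue classes are uncountable, so we can lift these polynomials to $\sO_{K_0}$ with all coefficients algebraically independent over $\Q$. Keeping the same letters for the lifts, put
\[
t=(qa)^2,\qquad y=g/t,\qquad f_1=f-hy^q,\qquad X=\{f_1=\dots=f_r=0\}.
\]
The coefficients of $f_1,\dots,f_r$ are again algebraically independent. In particular $X$ is smooth. We regard $X$ as a variety over a finite extension $K$ of $K_0$ containing $\sqrt q$.

Let $I$ run over the subsets of $\{0,\dots,n+r\}$ with $r+1$ elements. Define polynomials $s_I$ and constant $n$-forms $\mu_I=\pm dx_{I^c}$ by
\[
\Theta:=dg\wedge df_1\wedge\dots\wedge df_r=\sum_Is_I\,dx_I,\qquad dx_I\wedge\mu_I=dx_0\wedge\dots\wedge dx_{n+r}.
\]
Put $\eta_I=\iota\mu_I$, where $\iota$ is contraction with the Euler field $\sum x_l\,\partial/\partial x_l$. Then $s_I$ has degree $a+\sum d_j-(r+1)=n$, and $\eta_I$ is a section of $\Omega^{n-1}_X(n)$. On the anticanonical divisor $X\cap\{g=0\}$, the quotients $\eta_I/s_I$ are the usual local expressions for the holomorphic $(n-1)$-form.

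Let $E$ be a valued field and $x\in X(E)$. We always scale the coordinates of $x$ so that they lie in $\sO_E$ and one of them equals $1$, and we write $\bar x$ for the reduction. Polynomials and gradients are evaluated at $x$. For a vector, or an exterior product of vectors, $|\cdot|$ is the largest absolute value of a coordinate. Put
\[
\gamma=g\nabla f_1,\qquad \lambda=\max_{\#T=n-2}\|x^*dx_T\|\le1 .
\]

\begin{lemma}\label{lem:error}
For all $I,J$ we have $\|x^*(s_I\eta_J-s_J\eta_I)\|\le|\gamma|\,\lambda$.
\end{lemma}

\begin{proof}
Contract the identity $\Theta\wedge\mu_I=s_I\,dx_0\wedge\dots\wedge dx_{n+r}$ with the vector fields $\partial/\partial x_l$, $l\in J$, and expand by the Leibniz rule. The right side becomes $s_I\mu_J$. On the left, the terms in which all $r+1$ vector fields act on $\Theta$ add up to $s_J\mu_I$. Every other term either has a factor $df_i$ with $1\le i\le r$, or has the shape
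\[
\pm\frac{\partial f_1}{\partial x_{l_1}}\cdots\frac{\partial f_r}{\partial x_{l_r}}\;dg\wedge dx_T,\qquad \#T=n-1 .
\]
Apply $\iota$ and pull back by $x$. Terms of the first kind vanish, because $\iota\,df_i=d_if_i$ and $f_i(x)=0$. In a term of the second kind, the coefficient has absolute value at most $|\nabla f_1|$, since $f_2,\dots,f_r$ are integral. Finally, the pullback of $\iota(dg\wedge dx_T)=ag\,dx_T-dg\wedge\iota\,dx_T$ has seminorm at most $|g|\lambda$.
\end{proof}

\begin{proposition}\label{prop:example}
The pairs $(s_I,\eta_I)$ are an $(n-1)$-form modulo $\epsilon$ on $X$, where $\epsilon=q$ if $n\ge4$ and $\epsilon=\sqrt q$ if $n=3$.
\end{proposition}

\begin{proof}
Fix $x$ as above and write $\rho=\rho(x)$. Put $\beta=\nabla f-y^q\nabla h$ and $\Phi=\nabla f_2\wedge\dots\wedge\nabla f_r$. Differentiating $f_1$ and using $g=ty$ and $hy^q=f$, we find
\begin{equation}\label{eq:gamma}
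\gamma=g\beta-qf\nabla g,\qquad\text{hence}\qquad|\gamma|\le|q|\max(1,|y|)^{q+1}.
\end{equation}
This is where the factor $q$ enters. Next, $\nabla f_1-\beta$ is a multiple of $\nabla g$, and contracting $\nabla g\wedge\nabla f_1\wedge\Phi$ with $x$ gives $a\,\gamma\wedge\Phi$ by Euler's formula. Therefore
\begin{equation}\label{eq:rho}
\rho=|\nabla g\wedge\beta\wedge\Phi|\ge|a|\,|\gamma\wedge\Phi|.
\end{equation}
We check that $\rho>0$ and that \eqref{eq:form} holds, in three cases. Note that $\rho\le1$ if $|y|\le1$.

\smallskip
\emph{Case 1: $|y|>1$.} Then $h(\bar x)=0$, since $hy^q=f$. If $|g|<1$, Lemma~\ref{lem:general}(1) gives $|\nabla g\wedge\nabla h\wedge\Phi|=1$, so $\rho=|y|^q$. If $|g|=1$, it gives $|\gamma\wedge\Phi|=|y|^q$, so $\rho\ge|a||y|^q$; moreover $|a|^2\ge|t|=|y|^{-1}$. Either way $\rho^2\ge|y|^{2q-1}\ge|y|^{q+1}$. Thus $|\gamma|\le|q|\rho^2$ by \eqref{eq:gamma}, and Lemma~\ref{lem:error} applies.

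\smallskip
\emph{Case 2: $|y|\le1$ and $\rho=1$.} Again $|\gamma|\le|q|=|q|\rho^2$.

\smallskip
\emph{Case 3: $|y|\le1$ and $\rho<1$.} Here $|\gamma|\le|q|$ and $|g|\le|t|<|q|$, so $g(\bar x)=0$. If $f(\bar x)=0$, then $|h|<1$ or $|y|<1$, and in both cases Lemma~\ref{lem:general}(1) would give $\rho=1$. Hence $|f|=|h|=1$ and $\beta=h\nabla(f/h)$. Now \eqref{eq:gamma} gives $|\gamma\wedge\Phi|=|q|$, so by \eqref{eq:rho}
\[
\rho\ge|qa|>|t|\ge|g|.
\]

Renumber the variables so that $x_0=1$ and $x_1,\dots,x_n,g,f_2,\dots,f_r$ are \'etale coordinates at $\bar x$ on the affine space over $\sO_K$. For $1\le i\le n$, let $v_i$ be the partial derivative of $f/h$ with respect to $x_i$ in these coordinates. It is regular at $\bar x$, and $v_i(x)$ is a unit multiple of $s_I(x)$ for $I=\{i,n+1,\dots,n+r\}$. So $|v_i(x)|\le\rho<1$, and $\bar x$ is a critical point as in Lemma~\ref{lem:general}(2).

By that lemma, we can replace $\min(n,4)$ of the coordinates $x_1,\dots,x_n$ by suitable $v_i$ and still have \'etale coordinates at $\bar x$. Each $x^*dx_l$ is then an $\sO_E$-linear combination of the pullbacks of the differentials of the new coordinates. Among these,
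\[
x^*df_2=\dots=x^*df_r=0,\qquad\|x^*dg\|\le\rho,\qquad\|x^*dv_i\|\le\rho,
\]
and the remaining $n-\min(n,4)$ have seminorm at most $1$.

If $n\ge4$, a product of $n-2$ distinct ones has at least two factors of seminorm at most $\rho$. So $\lambda\le\rho^2$, and Lemma~\ref{lem:error} gives \eqref{eq:form}. If $n=3$, then $\|x^*dx_l\|\le\rho$ for all $l$, so $\lambda\le\rho$ and $\|x^*\eta_I\|\le\rho^2$. The left side of \eqref{eq:form} is then at most $\min(|q|\rho,\rho^3)\le|q|^{1/2}\rho^2$.
\end{proof}

\section{The lower bound for the very general complete intersection}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $k$ have characteristic zero, and let $X'\subset\PP^{n+r}_k$ be a very general complete intersection of multi-degree $d_1,\dots,d_r$, with $n\ge3$ and $a=n+r+1-\sum_jd_j\ge1$. Let $q=p^m$ satisfy $d_i\ge qa$ for some $i$, with $p$ odd if $n=3$. Then $q\mid\Tor^{(n-2)}(X')$.
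\end{theorem}

\begin{proof}
We may assume $i=1$. Let $B$ be the parameter space over $\Q$ of these complete intersections. It has only countably many proper closed subsets, so a very general $X'$ is a base change of the generic member over $\Q(B)$. Suppose that $X'_{\bar k}$ has a decomposition of the diagonal of order $N$ and level $n-2$. This decomposition is defined over a finitely generated extension $k_0$ of $\Q(B)$.

The variety $X$ of section~\ref{sec:example} is the base change of the generic member along an embedding $\Q(B)\to K_0$. As $K_0$ is uncountable, this extends to an embedding of $k_0$ in a finite extension $K$ of $K_0$ containing $\sqrt q$. So $X$ has a decomposition of order $N$ and level $n-2$ over $K$.

Let $S=\{f=g=f_2=\dots=f_r=0\}\subset\PP^{n+r}_{\sO_K}$. It is smooth over $\sO_K$ by Lemma~\ref{lem:general}(1), and its generic fiber is $X\cap\{g=0\}$. The local ring of $S$ at a generic point of the special fiber is a discrete valuation ring $\sO_L$ with a uniformizer in $K$. Let $x\in X(L)$ be the tautological point. There $y=0$ and $\nabla f_1=\nabla f$, so the $s_I(x)$ are the Jacobian minors of $S$ and $\rho(x)=1$.

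After renumbering, $x_0=1$ and $s_I(x)$ is a unit for $I=\{n,\dots,n+r\}$. Then $x_1,\dots,x_{n-1}$ are \'etale coordinates on $S$. The dual derivations $\partial=(\partial_1,\dots,\partial_{n-1})$ preserve $\sO_L$ and kill the uniformizer, so they are contracting. Since $x^*\eta_I=\pm dx_1\wedge\dots\wedge dx_{n-1}$, we have
\[
|x^*(\eta_I/s_I)(\partial)|=1 .
\]
Propositions~\ref{prop:obstruction} and~\ref{prop:example} now give $|N|\le|\epsilon|$. For $n\ge4$ this says $q\mid N$. For $n=3$ it gives $p\mid N$. In that case $q\le d_1\le4$ and $q$ is odd, so $q=p=3$.
\end{proof}

\section{The generic case}\label{sec:generic}

The following is \cite[Theorem~5.5, Corollary~5.6]{CL}. The argument is theirs, with the induction on the degrees replaced by a single degeneration.

\begin{theorem}
Let $k$ be any field, and let $X\subset\PP^{n+r}_K$, $n\ge1$, be the generic complete intersection of multi-degree $d_1,\dots,d_r$, where $K$ is the function field of the parameter space over $k$. Then $\prod_id_i!^*$ divides $\Tor_K(X)$, and $\prod_i(d_i!^*/d_i)$ divides $\Tor_{K(X)}(X_{K(X)})$.
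\end{theorem}

\begin{proof}
Over any ground field, every zero-cycle on an intersection of generic forms of degrees $e_1,\dots,e_r$ has degree divisible by $e=\prod e_i$. Indeed, the universal intersection is a vector bundle over projective space, so the Chow groups of the generic fiber are generated by linear sections.

Fix $1\le e_i\le d_i$. Let $g_i,f_i$ be forms of degrees $e_i,d_i$ whose coefficients are independent variables, generating a field $F$ over $k$. Put $Y=\{g_1=\dots=g_r=0\}$ and $H=\{x_0=0\}$. The observation above applies to $Y$ over $F$. It also applies to $Y\cap H$ over $F(Y)$: in the chart $x_0=1$ one can solve for the constant terms of the $g_i$, so $F(Y)$ is purely transcendental over the field generated by the coefficients of the $g_i|_H$.

In that chart, the equations $g_i+tf_i=0$ define a smooth scheme over $F[t]_{(t)}$. Its special fiber is $Y\setminus H$, and its generic fiber is open in a base change of $X$. Specialize a decomposition of order $N$ and level $0$ along this family \cite[\S20.3]{Fu}. We find that $N$ times the generic point of $Y$ is rationally equivalent on $Y_{F(Y)}$ to a zero-cycle defined over $F$ plus a zero-cycle on $(Y\cap H)_{F(Y)}$. Taking degrees gives $e\mid N$. The least common multiple of all such $e$ is $\prod d_i!^*$.

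Finally, a decomposition of order $N$ over $K(X)$ specializes, along a chain of discrete valuation rings, to the residue field of any closed point $P\in X$. It then pushes forward to one of order $N\deg P$ over $K$. Since $X$ has a zero-cycle of degree $\prod d_i$, the second assertion follows from the first.
\end{proof}

\end{document}
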